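\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BOP}{\mathcal{BOP}}
\newcommand{\sinv}{\mathrm{sinv}}
\newcommand{\sminv}{\mathrm{sminv}}
\newcommand{\stat}{\mathrm{stat}}
\newcommand{\ch}{\mathrm{ch}}

\title{The Schur expansion of $\Theta_{e_k}\Theta_{e_l}\nabla e_b$ at $t=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The symmetric functions $\Theta_{e_k}\Theta_{e_l}\nabla e_b|_{t=0}$ enumerate segmented Smirnov words, and they conjecturally describe the coinvariant ring of the symmetric group in one set of commuting and two sets of anticommuting variables. Explicit formulas for their Schur coefficients have been available for hook shapes. In this paper, we give a positive formula for every shape. We introduce a bicolored version of the extended ordered multiset partitions of Qiu and Wilson, and we prove that these objects have the same generating function as segmented Smirnov words. This gives a closed positive expansion in $q$-Whittaker functions, from which the Schur coefficients are read off with the charge statistic.
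\end{abstract}

\section{Introduction}

Let $x_1,\ldots,x_n$ be commuting variables, and let $\theta_1,\ldots,\theta_n$ and $\xi_1,\ldots,\xi_n$ be anticommuting variables. The symmetric group permutes the three sets simultaneously. The \emph{$(1,2)$-coinvariant ring} $R_n^{(1,2)}$ is the quotient of $\Q[x,\theta,\xi]$ by the ideal generated by the invariants without constant term. For $b\geq1$ and $k,l\geq0$, we set
$$
T_{k,l,b}:=\Theta_{e_k}\Theta_{e_l}\nabla e_b\big|_{t=0},
$$
a symmetric function of degree $k+l+b$. The operators are defined in Section 2. The following is the case $t=0$ of a conjecture in \cite{DIV}.

\begin{conjecture}[D'Adderio, Iraci and Vanden Wyngaerd]\label{conj:ring}
If $q,u,v$ record the degrees in $x,\theta,\xi$, then the Frobenius series of $R_n^{(1,2)}$ is $\sum_{k+l<n}u^kv^l\,T_{k,l,n-k-l}$.
\end{conjecture}

A \emph{segmented Smirnov word} is a word of positive integers cut into nonempty blocks, such that adjacent letters of a block are different. Ascents and descents are counted inside blocks. Iraci, Nadeau and Vanden Wyngaerd \cite{INV} defined a statistic $\sminv$ on these words and found the monomial expansion of $T_{k,l,b}$.

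\begin{theorem}[Iraci, Nadeau and Vanden Wyngaerd]\label{thm:smirnov}
We have $T_{k,l,b}=\sum_w q^{\sminv(w)}X^w$, summed over the segmented Smirnov words with $b$ blocks, $k$ ascents and $l$ descents.
\end{theorem}

The multiplicities of the irreducible representations in Conjecture \ref{conj:ring} are Schur coefficients, and Theorem \ref{thm:smirnov} does not display them. This leaves the following problem.

\begin{problem}\label{prob:main}
Give a positive combinatorial formula for $\langle T_{k,l,b},s_\mu\rangle$ for all $k,l,b$ and $\mu$.
\end{problem}

Several cases are known. For $l=0$, the function is that of the Delta Conjecture at $t=0$. It has Schur expansions due to Wilson \cite{Wilson} and to Benkart et al.\ \cite{crystal}, and a Hall--Littlewood expansion due to Haglund, Rhoades and Shimozono \cite{HRS}. The case $q=0$ reduces to Kronecker products of hooks by Kim and Rhoades \cite{KR} and Iraci, Rhoades and Romero \cite{IRR}. The case $q=1$ follows from Stanley's formula for Smirnov words; see \cite{SW}. For general $k,l,q$, the coefficient of $s_{1^n}$ is computed in \cite{INV}, and Lentfer \cite{Lentfer} extended this to hook shapes.

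Very recently, Interdonato and Iraci \cite{II} proposed a monomial expansion valid for all $t$, which was proved by Bai, Gu, Lin, Qiu and Zhang \cite{BGLQZ}. Zhu \cite{Zhu} and Liao and Zhu \cite{LZ} related Theta operators to positroids and Eulerian quasisymmetric functions. To our knowledge, Problem \ref{prob:main} has remained open beyond the cases above.

We solve Problem \ref{prob:main}. For $b\geq1$ and $r\geq0$, let $\mathcal{S}_{b,r}$ be the set of pairs of partitions $(\al,\ga)$ such that $\al$ has $b$ parts, $\ga$ has $r$ parts, and every part of $\ga$ is at least $2$. For such a pair, let $\al\cup\ga$ have the parts of both, and let $\nu(\al,\ga)$ be the partition formed by the nonzero numbers among the $\al_i-1$ and the $\ga_j-2$. Let $M_\al$ be the $q$-multinomial coefficient that counts rearrangements of $\al$ by inversions. Let $Q'_\la=\sum_\mu K_{\mu\la}(q)s_\mu$ be the modified Hall--Littlewood function, and let $W_\la:=\omega Q'_\la$.

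\begin{theorem}\label{thm:main}
For any integer $b\geq1$,
\begin{equation}\label{eq:main}
\sum_{k,l\geq0}u^kv^l\,T_{k,l,b}=\sum_{r\geq0}(uv)^r\qbinom{b+r-1}{r}\sum_{(\al,\ga)\in\mathcal{S}_{b,r}}M_\al M_\ga\,Q'_{\nu(\al,\ga)}(u,v)\,W_{\al\cup\ga}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:schur}
For any partition $\mu$ of $k+l+b$, the coefficient $\langle T_{k,l,b},s_\mu\rangle$ equals
$$
\sum_{0\leq r\leq j\leq\min(k,l)}\qbinom{b+r-1}{r}\sum_{\substack{(\al,\ga)\in\mathcal{S}_{b,r}\\|\al|+|\ga|=|\mu|}}M_\al M_\ga\,K_{(k+l-j-r,\;j-r),\,\nu(\al,\ga)}(q)\,K_{\mu',\,\al\cup\ga}(q).
$$
\end{corollary}

Every factor here counts words by inversions or tableaux by charge. These results concern the symmetric functions, and they do not assume or prove Conjecture \ref{conj:ring}.

Our formula can be interpreted using objects from the work of Qiu and Wilson \cite{QW} on the Extended Delta Conjecture, which builds on \cite{Wilson,Rhoades}. They adjoin a blank letter $0$ to ordered multiset partitions, forbid it in the last block, and compare generating functions through insertion recursions. We use their objects for a different purpose: $r$ blank letters account for the factor $(uv)^r$ in \eqref{eq:main}, and the condition on the last block accounts for the $q$-binomial coefficient. Our proof compares two different insertions, that of a largest letter and that of a block containing $0$, through a common Cauchy kernel. A kernel expansion was used for $l=0$ by Garsia, Haglund, Remmel and Yoo \cite{GHRY}.

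The paper is arranged as follows. Section 2 collects the results that we quote. Section 3 introduces bicolored extended ordered multiset partitions and their generating function. In Section 4, we identify the kernel from the insertion recursion for Smirnov words. In Section 5, we obtain the same kernel from the objects of Section 3, which proves Theorem \ref{thm:main}. Section 6 contains the Schur expansion, some consequences, and open problems.

\section{Background}

We follow Macdonald \cite{Mac} for partitions and symmetric functions. Thus $\la'$ is the conjugate of $\la$, $\ell(\la)$ is its length, and $m_i(\la)$ is the number of its parts equal to $i$. We write $f^\perp$ for the adjoint of multiplication by $f$ under the Hall inner product. We set
$$
[n]_q:=\frac{1-q^n}{1-q},\qquad (q)_n:=\prod_{i=1}^n(1-q^i),\qquad (q)_\la:=\prod_{i\geq1}(q)_{m_i(\la)},\qquad M_\la:=\frac{(q)_{\ell(\la)}}{(q)_\la}.
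$$
The $q$-binomial coefficient $\qbinom{n}{j}$ is $1$ if $j=0$, including when $n=-1$. It is $0$ if $j\geq1$ and $n<j$.

Let $\widetilde H_\mu$ be the modified Macdonald polynomials, and give the cell of $\mu$ in row $i+1$ and column $j+1$ the weight $q^jt^i$. The operator $\nabla$ multiplies $\widetilde H_\mu$ by the product of the weights. The operator $\Pi$ multiplies $\widetilde H_\mu$ by the product of the factors $1-q^jt^i$ over the cells with $(i,j)\neq(0,0)$. On symmetric functions of positive degree, the \emph{Theta operators} of \cite{DIV} are
$$
\Theta_f:=\Pi\, f\!\left[\frac{X}{(1-q)(1-t)}\right]\Pi^{-1}.
$$
They are linear in $f$ and satisfy $\Theta_f\Theta_g=\Theta_{fg}$. We put
$$
F_0:=1,\qquad F_b:=\sum_{k,l\geq0}u^kv^l\,T_{k,l,b}\quad(b\geq1).
$$
The lowest homogeneous component of $F_b$ is $\nabla e_b|_{t=0}$, which is nonzero and has degree $b$.

The only other fact about Theta operators that we need is the following recursion from \cite{INV}, whose proof relies on identities of D'Adderio and Romero \cite{DR}. We have summed it over $k$ and $l$ and renamed the indices.

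\begin{theorem}[Iraci, Nadeau and Vanden Wyngaerd]\label{thm:rec}
For any integers $b,j\geq0$,
\begin{equation}\label{eq:rec}
h_j^\perp F_b=\sum_{\substack{s+a+c+i=j\\ s\leq b}}q^{\binom a2+\binom c2}\qbinom{b}{s}\qbinom{b-s}{a}\qbinom{b-s}{c}\qbinom{b-s+i-1}{i}u^{a+i}v^{c+i}F_{b-s+i},
\end{equation}
where $s,a,c,i$ are nonnegative integers.
\end{theorem}

On Smirnov words, \eqref{eq:rec} describes the insertion of $j$ copies of a new largest letter. Of these, $s$ form new blocks, $a$ end a block, $c$ begin a block, and $i$ join two blocks together.

Next we recall some properties of the Hall--Littlewood functions $P_\la$ with parameter $q$ from \cite[Chapter III]{Mac}. The bases $\{P_\la\}$ and $\{Q'_\la\}$ are dual, and hence so are $\{\omega P_\la\}$ and $\{W_\la\}$. The function $W_\la$ is the $q$-Whittaker function usually indexed by $\la'$. By the theorem of Lascoux and Sch\"utzenberger \cite{LS}, $K_{\mu\la}(q)$ counts the semistandard tableaux of shape $\mu$ and content $\la$ by charge.

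Let $Z=(z_1,\ldots,z_m)$. The $P_\la(Z)$ with $\ell(\la)\leq m$ form a basis of the symmetric polynomials in $Z$, and the other $P_\la(Z)$ vanish. We write $[P_\la]\,g$ for the coefficient of $P_\la(Z)$ in a symmetric power series $g$. We have $P_{1^m}=e_m$ and
\begin{equation}\label{eq:shift}
e_m(Z)P_\kappa(Z)=P_{(\kappa_1+1,\ldots,\kappa_m+1)}(Z)\qquad(\ell(\kappa)\leq m).
\end{equation}
The Pieri rule is
\begin{equation}\label{eq:pieri}
e_rP_\nu=\sum_\kappa\prod_{i\geq1}\qbinom{m_i(\kappa)}{\kappa'_i-\nu'_i}P_\kappa,
\end{equation}
summed over the $\kappa$ such that $\kappa/\nu$ is a vertical strip of size $r$. Let $H(z):=\sum_{j\geq0}h_j(X)z^j$ and $\delta(z):=(1-uz)(1-vz)$. The two Cauchy identities that we use are
\begin{align}
\prod_{i=1}^m\frac1{\delta(z_i)}&=\sum_\nu Q'_\nu(u,v)P_\nu(Z),\label{eq:cauchy1}\\
\prod_{i=1}^m\frac{H(z_i)}{H(qz_i)}&=\sum_\la(q)_\la P_\la(X)P_\la(Z).\label{eq:cauchy2}
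\end{align}

Finally, we need an operator that discards the partitions with fewer than $m$ parts. For $S\subseteq\{1,\ldots,m\}$, let
$$
C_S(Z):=(-1)^{|S|}q^{\binom{|S|}2}\prod_{i\in S,\ j\notin S}\frac{qz_i-z_j}{z_i-z_j}.
$$

\begin{lemma}\label{lem:proj}
For any $m\geq1$ and any symmetric power series $g$ in $z_1,\ldots,z_m$,
$$
\sum_SC_S(Z)\,g\big|_{z_i=0\text{ for }i\in S}=\sum_{\ell(\la)=m}\big([P_\la]\,g\big)P_\la(Z).
$$
\end{lemma}

\begin{proof}
The left side applies Macdonald's difference operator \cite[VI.3 and VI (4.15)]{Mac}, with his parameters $(q,t)$ set to $(0,q)$ and his generating variable set to $-1$. Its eigenvalue on $P_\la(Z)$ is $\prod_{i=\ell(\la)+1}^m(1-q^{m-i})$. This is $1$ if $\ell(\la)=m$. Otherwise the factor with $i=m$ vanishes.
\end{proof}

\section{Bicolored extended ordered multiset partitions}

\subsection{The objects and their statistics}

Following Qiu and Wilson \cite{QW}, an \emph{extended ordered multiset partition} is a sequence $\pi=B_1/\cdots/B_m$ of nonempty finite subsets of $\{0,1,2,\ldots\}$ with $0\notin B_m$. We call a block \emph{marked} if it contains $0$. The \emph{size} of a block is its number of positive letters, and $X^\pi$ is the product of the $x_i$ over all positive letters $i$ of $\pi$. The \emph{excess} of a block is its size minus $1$ if it is unmarked, and its size minus $2$ if it is marked.

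A \emph{bicoloring} of $\pi$ assigns to each block $B_i$ a pair $(a_i,c_i)$ of nonnegative integers whose sum is the excess of $B_i$. In particular, a bicoloring exists only if every marked block has size at least $2$. Let $\BOP_b$ be the set of bicolored extended ordered multiset partitions with $b$ unmarked blocks. If $\pi\in\BOP_b$ has $r$ marked blocks, we set
$$
k(\pi):=r+\sum_ia_i,\qquad l(\pi):=r+\sum_ic_i.
$$
The sizes of the unmarked blocks and of the marked blocks form a pair $(\al,\ga)\in\mathcal{S}_{b,r}$, which we call the \emph{type} of $\pi$. The nonzero excesses form the partition $\nu(\al,\ga)$.

We shall define three statistics on $\BOP_b$.
\begin{enumerate}
\item The number of \emph{shape inversions}, $\sinv(\pi)$, counts the pairs $i<j$ of two kinds. In the first kind, $B_i$ is unmarked and $B_j$ is marked. In the second kind, $B_i$ and $B_j$ are both marked or both unmarked, and $B_i$ has the larger size.
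\item List the blocks by decreasing size, breaking ties by position, and form the $0$--$1$ matrix whose rows indicate their positive letters. The dual RSK correspondence \cite[Section 7.14]{EC2} gives two semistandard tableaux of conjugate shapes. The one recording the rows has content $\al\cup\ga$, and $\ch(\pi)$ is its charge.
\item List the pairs $(a_i,c_i)$ by decreasing sum, breaking ties by position, as the rows of a matrix. Under RSK, the tableau recording the rows has content $\nu(\al,\ga)$, and $\ch'(\pi)$ is its charge.
\end{enumerate}
For example, $25/0134/2$ has type $((2,1),(3))$, its excesses are $1,1,0$, and it has two shape inversions.

We let $\stat:=\sinv+\ch+\ch'$, and we define $D_0:=1$ and
$$
D_b:=\sum_{\pi\in\BOP_b}q^{\stat(\pi)}u^{k(\pi)}v^{l(\pi)}X^\pi\qquad(b\geq1).
$$

\begin{lemma}\label{lem:D}
For any $b\geq1$, the series $D_b$ equals the right side of \eqref{eq:main}.
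\end{lemma}

\begin{proof}
First fix the size of each block and whether it is marked, with type $(\al,\ga)\in\mathcal{S}_{b,r}$. The letters and the bicoloring are then chosen independently. By dual RSK, the letters contribute $\sum_\mu K_{\mu,\al\cup\ga}(q)s_{\mu'}=W_{\al\cup\ga}$. By RSK, the bicolorings contribute $(uv)^rQ'_{\nu(\al,\ga)}(u,v)$.

It remains to sum $q^{\sinv}$ over the arrangements of type $(\al,\ga)$. Since the last block is unmarked, the marked blocks occupy any $r$ of the first $b+r-1$ positions. The shape inversions of the first kind therefore contribute $\qbinom{b+r-1}{r}$. The orders of the unmarked and of the marked sizes are independent of this choice, and they contribute $M_\al M_\ga$.
\end{proof}

\subsection{The recursion for marked blocks}

For $m\geq1$ and $0\leq r\leq m$, let
$$
d_{m,r}:=(uv)^r(1-q^{m-r})(q)_{m-1}.
$$
These quantities are determined by
\begin{equation}\label{eq:drec}
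d_{m,0}=(q)_m,\qquad d_{1,1}=0,\qquad d_{m,r}=uv(1-q^{m-1})\,d_{m-1,r-1}\quad(m\geq2,\ r\geq1).
\end{equation}
Up to powers of $1-q$, this is the recursion for inserting a marked block. Among $m$ blocks, it may take any position except the last, which gives the factor $[m-1]_q$.

\begin{lemma}\label{lem:Dcoef}
Let $b\geq1$, and let $\la$ be a partition with $m$ parts. If $m<b$, then $W_\la$ does not occur in $D_b$. If $m=b+r$ with $r\geq0$, then its coefficient is
$$
\frac{d_{m,r}}{(q)_\la}\,[P_\la]\,\frac{e_m(Z)\,e_r(Z)}{\prod_{i=1}^m\delta(z_i)}.
$$
\end{lemma}

\begin{proof}
The first claim is clear from Lemma \ref{lem:D}. For the second, let $\kappa$ be $\la$ with its first column removed. By \eqref{eq:shift}, \eqref{eq:cauchy1} and \eqref{eq:pieri},
$$
[P_\la]\,\frac{e_me_r}{\prod_i\delta(z_i)}=\sum_\nu Q'_\nu(u,v)\prod_{i\geq1}\qbinom{m_{i+1}(\la)}{\kappa'_i-\nu'_i},
$$
summed over the $\nu$ such that $\kappa/\nu$ is a vertical strip of size $r$.

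Such a $\nu$ is obtained by shortening $r$ nonzero rows of $\kappa$. Let $\ga$ consist of the corresponding parts of $\la$, and let $\al$ consist of the other parts. This is a bijection onto the pairs $(\al,\ga)\in\mathcal{S}_{b,r}$ with $\al\cup\ga=\la$. Under it, $\nu=\nu(\al,\ga)$ and $\kappa'_i-\nu'_i=m_{i+1}(\ga)$. Since $m_1(\ga)=0$, the product of $q$-binomial coefficients equals $(q)_\la/\big((q)_\al(q)_\ga\big)$. Finally,
$$
\frac{d_{m,r}}{(q)_\al(q)_\ga}=(uv)^r\frac{(q)_{m-1}}{(q)_{b-1}(q)_r}\cdot\frac{(q)_b}{(q)_\al}\cdot\frac{(q)_r}{(q)_\ga}=(uv)^r\qbinom{b+r-1}{r}M_\al M_\ga,
$$
and the result follows from Lemma \ref{lem:D}.
\end{proof}

\section{The identity $\sum_bA_bF_b=\Omega$}

In this section, we convert the recursion \eqref{eq:rec} into a Cauchy kernel. Let $y$ be a new variable. Define $A_b\in\Q(q)[u,v,y]$ by $A_{-1}=0$, $A_0=1$ and
\begin{equation}\label{eq:A}
yA_b=[b+1]_qA_{b+1}+(u+v)[b]_qA_b+uv[b-1]_qA_{b-1}\qquad(b\geq0).
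\end{equation}
These are rescaled Al-Salam--Chihara polynomials, although we need nothing about them beyond \eqref{eq:A}. Since $A_b$ has degree exactly $b$ in $y$, they are linearly independent over $\Q(q)[u,v]$.

Let $\rho$ be the $\Q(q)$-algebra homomorphism on symmetric functions with $\rho(h_j)=A_j$. Let $\Omega$ be the symmetric series with $\langle\Omega,f\rangle=\rho(f)$ for all $f$. By duality,
\begin{equation}\label{eq:Omega}
\Omega=\sum_\la\rho(\omega P_\la)\,W_\la.
\end{equation}

\begin{theorem}\label{thm:F}
We have $\sum_{b\geq0}A_bF_b=\Omega$.
\end{theorem}

\begin{proof}
Write \eqref{eq:rec} as $h_j^\perp F_b=\sum_{p\geq0}L_j(b,p)F_p$. The entry $L_j(b,p)$ vanishes when $|b-p|>j$, so all matrix products below involve finite sums. The $F_b$ begin in different degrees, so they are linearly independent. Since the operators $h_j^\perp$ commute, so do the matrices $L_j$.

We use two special cases of \eqref{eq:rec}. A term with $b-s+i=0$ must have $s=b$ and $i=0$, and it is nonzero only if $a=c=0$. Hence
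\begin{equation}\label{eq:vac}
L_j(b,0)=\begin{cases}1&\text{if }b=j,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $j=1$, we have $h_1^\perp F_0=0$ and
$$
h_1^\perp F_b=[b]_q\big(F_{b-1}+(u+v)F_b+uvF_{b+1}\big)\qquad(b\geq1).
$$
Thus \eqref{eq:A} says that the row vector $\mathbf A=(A_0,A_1,\ldots)$ satisfies $\mathbf AL_1=y\mathbf A$. Because $[b+1]_q\neq0$, any row vector with this property is determined by its entry in position $0$.

The vector $\mathbf AL_j$ has the same property, since $L_j$ commutes with $L_1$. Its entry in position $0$ is $A_j$ by \eqref{eq:vac}. Therefore $\mathbf AL_j=A_j\mathbf A$.

Now let $G:=\sum_bA_bF_b$, which is a finite sum in each degree. We have shown that $h_j^\perp G=A_jG$ for all $j$. The constant term of $G$ is $1$, so $\langle G,h_\mu\rangle=A_{\mu_1}A_{\mu_2}\cdots=\rho(h_\mu)$ for every partition $\mu$. Hence $G=\Omega$.
\end{proof}

The coefficients in \eqref{eq:Omega} have a product generating function. Let
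$$
\phi(z):=1+\frac{(1-q)yz}{\delta(z)}.
$$

\begin{lemma}\label{lem:phi}
For any $m\geq1$, we have $\displaystyle\prod_{i=1}^m\phi(z_i)=\sum_{\ell(\la)\leq m}(q)_\la\,\rho(\omega P_\la)\,P_\la(Z)$.
\end{lemma}

\begin{proof}
Let $A(z):=\sum_bA_bz^b$. Multiplying \eqref{eq:A} by $z^b$ and summing gives
$$
yA(z)=(1+uz)(1+vz)\,\frac{A(z)-A(qz)}{(1-q)z}.
$$
Replacing $z$ by $-z$, we get $A(-qz)/A(-z)=\phi(z)$. The homomorphism $\rho\circ\omega$ sends $H(z)$ to $\sum_j\rho(e_j)z^j=1/A(-z)$, so it sends $H(z)/H(qz)$ to $\phi(z)$. Applying it to \eqref{eq:cauchy2} in the variables $X$ proves the lemma.
\end{proof}

\section{The identity $\sum_bA_bD_b=\Omega$}

We now extract from $\Omega$ the terms with exactly $m$ parts, and we show that they obey the recursion \eqref{eq:drec} for marked blocks. For $m\geq1$, define
\begin{equation}\label{eq:N}
N_m(Z):=\prod_{i=1}^m\delta(z_i)\sum_{\ell(\la)=m}(q)_\la\,\rho(\omega P_\la)\,P_\la(Z).
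\end{equation}
Since $\phi(0)=1$, Lemmas \ref{lem:proj} and \ref{lem:phi} give
\begin{equation}\label{eq:Nsum}
N_m(Z)=\sum_{S\subseteq\{1,\ldots,m\}}C_S(Z)\prod_{i\in S}\delta(z_i)\prod_{j\notin S}\big(\delta(z_j)+(1-q)yz_j\big).
\end{equation}

\begin{lemma}\label{lem:form}
There are unique $n_{m,r}\in\Q(q)[u,v,y]$ such that $N_m=e_m(Z)\sum_{r=0}^mn_{m,r}\,e_r(Z)$.
\end{lemma}

\begin{proof}
By \eqref{eq:N}, $N_m$ is symmetric. By \eqref{eq:Nsum}, its product with the Vandermonde determinant is a polynomial. This polynomial is alternating, so $N_m$ is itself a polynomial.

Each $C_S$ has a finite limit as $z_i\to\infty$, so \eqref{eq:Nsum} shows that $N_m$ has degree at most $2$ in each variable. By \eqref{eq:N} and \eqref{eq:shift}, it is divisible by $z_1\cdots z_m$. The quotient is symmetric and has degree at most $1$ in each variable, so it is a linear combination of $e_0,\ldots,e_m$.
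\end{proof}

\begin{lemma}\label{lem:nrec}
We have $n_{m,0}=(q)_mA_m$ and $n_{1,1}=0$. For $m\geq2$ and $1\leq r\leq m$,
$$
n_{m,r}=uv(1-q^{m-1})\,n_{m-1,r-1}.
$$
\end{lemma}

\begin{proof}
The part of \eqref{eq:N} of degree $m$ in $Z$ comes only from $\la=1^m$. Since $\omega P_{1^m}=h_m$, it equals $(q)_mA_m\,e_m(Z)$, which gives $n_{m,0}$. For $m=1$, \eqref{eq:Nsum} gives $N_1=(1-q)yz_1$, so $n_{1,1}=0$.

Let $m\geq2$ and $Z^-=(z_1,\ldots,z_{m-1})$. We compute the coefficient of $z_m^2$ in $N_m$ by dividing \eqref{eq:Nsum} by $z_m^2$ and letting $z_m\to\infty$. Both $\delta(z_m)$ and $\delta(z_m)+(1-q)yz_m$ have coefficient $uv$ at $z_m^2$. For $S\subseteq\{1,\ldots,m-1\}$, we have
$$
C_S(Z)\longrightarrow C_S(Z^-),\qquad
C_{S\cup\{m\}}(Z)\longrightarrow-q^{|S|}\,q^{m-1-|S|}\,C_S(Z^-).
$$
In the second limit, $q^{|S|}$ comes from $\binom{|S|+1}2-\binom{|S|}2$. The other power comes from the $m-1-|S|$ factors $(qz_m-z_j)/(z_m-z_j)$. Pairing $S$ with $S\cup\{m\}$, we find that the coefficient of $z_m^2$ is
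$$
uv(1-q^{m-1})\,N_{m-1}(Z^-).
$$
By Lemma \ref{lem:form}, the same coefficient is $e_{m-1}(Z^-)\sum_{r=1}^mn_{m,r}\,e_{r-1}(Z^-)$. Comparing the two expressions proves the recursion.
\end{proof}

\begin{theorem}\label{thm:D}
We have $\sum_{b\geq0}A_bD_b=\Omega$.
\end{theorem}

\begin{proof}
The recursion in Lemma \ref{lem:nrec} preserves $m-r$. Comparing it with \eqref{eq:drec} gives $n_{m,r}=d_{m,r}A_{m-r}$ for all $0\leq r\leq m$, and both sides vanish when $r=m$.

Let $\la$ have $m\geq1$ parts. By \eqref{eq:N} and Lemma \ref{lem:form},
$$
\rho(\omega P_\la)=\sum_{r=0}^{m-1}A_{m-r}\,\frac{d_{m,r}}{(q)_\la}\,[P_\la]\,\frac{e_m(Z)\,e_r(Z)}{\prod_{i=1}^m\delta(z_i)}.
$$
The left side is the coefficient of $W_\la$ in $\Omega$, by \eqref{eq:Omega}. The right side is its coefficient in $\sum_bA_bD_b$, by Lemma \ref{lem:Dcoef}. Both series have constant term $1$, so they are equal.
\end{proof}

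\textbf{Proof of Theorem \ref{thm:main}.}
Theorems \ref{thm:F} and \ref{thm:D} give $\sum_bA_b(F_b-D_b)=0$. In each degree this is a finite sum, and $F_b-D_b$ does not involve $y$. The $A_b$ are linearly independent over $\Q(q)[u,v]$, so $F_b=D_b$ for all $b$. Lemma \ref{lem:D} now gives \eqref{eq:main}.\hfill\qed

\section{Conclusion and future directions}

\subsection{The equidistribution}

The equality $F_b=D_b$ and Theorem \ref{thm:smirnov} have the following combinatorial form.

\begin{corollary}\label{cor:equi}
Fix $k,l\geq0$, $b\geq1$ and a multiset of positive letters. Consider the segmented Smirnov words on these letters with $b$ blocks, $k$ ascents and $l$ descents. Their distribution of $\sminv$ equals the distribution of $\stat$ on the elements $\pi\in\BOP_b$ with these positive letters and with $k(\pi)=k$ and $l(\pi)=l$.
\end{corollary}

Setting $v=0$ in \eqref{eq:main} leaves only the terms without blank letters, which gives a form of the Hall--Littlewood expansion in \cite{HRS}. At $q=1$, we may cut $\pi$ after each unmarked block, and we obtain
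$$
F_b\big|_{q=1}=\left(\frac{\sum_{i\geq1}h_{i-1}(u,v)\,e_i}{1-uv\sum_{i\geq2}h_{i-2}(u,v)\,e_i}\right)^{b}.
$$
For $b=1$, this is Stanley's formula for Smirnov words. Thus Theorem \ref{thm:main} is a graded version of their $e$-positivity.

\subsection{The Schur expansion}

\textbf{Proof of Corollary \ref{cor:schur}.}
We take the coefficient of $u^kv^ls_\mu$ in \eqref{eq:main}. The coefficient of $s_\mu$ in $W_{\al\cup\ga}$ is $K_{\mu',\al\cup\ga}(q)$. We also have
\begin{equation}\label{eq:twovar}
(uv)^rQ'_\nu(u,v)=\sum_{\tau_1\geq\tau_2\geq r}K_{(\tau_1-r,\,\tau_2-r),\,\nu}(q)\,s_{(\tau_1,\tau_2)}(u,v).
\end{equation}
The monomial $u^kv^l$ occurs in $s_{(k+l-j,\,j)}(u,v)$ with coefficient $1$ if $j\leq\min(k,l)$, and it does not occur otherwise. This gives the stated sum.\hfill\qed

For example, let $k=l=1$ and $b=2$. The types that contribute are $((3,1),\emptyset)$, $((2,2),\emptyset)$ and $((1,1),(2))$, each with coefficient $[2]_q$. Hence
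$$
T_{1,1,2}=[2]_q\big(W_{31}+W_{22}+W_{211}\big)=[2]_q\big(s_{31}+[2]_q\,s_{22}+[2]_q^2\,s_{211}+q[3]_q\,s_{1111}\big).
$$

The formula also separates the irreducible characters of $GL_2$ in the variables $u,v$.

\begin{corollary}
For any integers $\tau_1\geq\tau_2\geq0$ and $b\geq1$, with $\tau=(\tau_1,\tau_2)$,
$$
\Theta_{s_{\tau'}}\nabla e_b\big|_{t=0}=\sum_{r=0}^{\tau_2}\qbinom{b+r-1}{r}\sum_{\substack{(\al,\ga)\in\mathcal{S}_{b,r}\\|\al|+|\ga|=|\tau|+b}}M_\al M_\ga\,K_{(\tau_1-r,\,\tau_2-r),\,\nu(\al,\ga)}(q)\,W_{\al\cup\ga}.
$$
\end{corollary}

\begin{proof}
The dual Cauchy identity gives $F_b=\sum_\tau s_\tau(u,v)\,\Theta_{s_{\tau'}}\nabla e_b|_{t=0}$. Compare the coefficients of $s_\tau(u,v)$ in \eqref{eq:main}, using \eqref{eq:twovar}.
\end{proof}

Since there is no cancellation, we can decide exactly which Schur functions occur.

\begin{corollary}
Let $\mu$ be a partition of $n=k+l+b$. Then $s_\mu$ occurs in $T_{k,l,b}$ if and only if $\mu_1\leq n-\max(k,l)$.
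\end{corollary}

\begin{proof}
We use the fact that $K_{\kappa\la}(q)\neq0$ exactly when $\kappa$ dominates $\la$. A nonzero term in Corollary \ref{cor:schur} forces $\mu_1=\ell(\mu')\leq b+r\leq b+\min(k,l)=n-\max(k,l)$.

Conversely, put $r=j=\min(k,l)$ and $m=b+r$. Let $\la$ be the partition of $n$ into $m$ parts that differ by at most $1$. It has $\min(m,n-m)\geq r$ parts of size at least $2$, so $\la=\al\cup\ga$ for some $(\al,\ga)\in\mathcal{S}_{b,r}$. If $\mu_1\leq m$, then $\mu'$ dominates $\la$. The other Kostka--Foulkes factor has a shape with at most one row, so it is nonzero as well.
\end{proof}

\subsection{Open problems}

Our proof of Corollary \ref{cor:equi} passes through the kernel $\Omega$, so it is not bijective.

\begin{problem}
Find a bijection from segmented Smirnov words to bicolored extended ordered multiset partitions that carries $\sminv$ to $\stat$.
\end{problem}

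Such a bijection would transport the RSK correspondence to Smirnov words. One may also combine the blank letters used here with those of the Extended Delta Conjecture.

\begin{problem}
Find a positive Schur expansion of $\Delta_{h_p}\Theta_{e_k}\Theta_{e_l}\nabla e_b|_{t=0}$ for $p\geq1$, where $\Delta_{h_p}$ is the delta operator appearing in \cite{QW}.
\end{problem}

\end{document}
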